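\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Ent}{\mathcal S}
\newcommand{\bX}{\mathbf X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A blob method for fourth order diffusion]{A blob method for fourth order diffusion with applications to thin films and quantum ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The thin film equation with linear mobility and the quantum drift-diffusion equation are the endpoints of a family of fourth order Wasserstein gradient flows. We derive every member of this family from a deterministic particle system, obtained by evaluating the energy on a Gaussian mollification of the empirical measure. The result holds in every dimension, on the torus and in the whole space, for independent samples from any density of finite entropy and second moment. The number of particles $N$ need only be polynomial in the inverse of the blob size $\ep$, and the limit is not assumed to be smooth or positive. For smooth positive solutions on the torus, the mean square error in $L^2_tH^2_x$ is $O(\ep^4+N^{-1}\ep^{-d-4})$.

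For the quantum drift-diffusion equation, we identify the limit by proving that weak solutions with $\sqrt\rho\in L^2_tH^2_x$ are unique. This is the class provided by the gradient flow theory. On the torus, it follows that the method converges uniformly for all time and finds the ground state of the associated Schr\"odinger operator.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In many dissipative models, the energy penalizes the gradient of a density. Surface tension does so for a liquid film, and quantum kinetic energy does so for electrons in a semiconductor. The resulting equations are of fourth order and have no comparison principle, yet their solutions must stay nonnegative. Particle methods are a natural way to discretize them, since particles preserve mass and sign automatically and require no mesh. Whether such methods converge has remained largely open beyond one dimension.

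We answer this question for the equations
\begin{equation}\label{pde}\tag{${\rm FD}_\alpha$}
\partial_t\rho=\nabla\cdot\big(\rho\nabla(Q[\rho]+V)\big),\qquad Q[\rho]=-\rho^{\alpha-1}\Delta\rho^\alpha,\qquad \tfrac12\le\alpha\le1,
\end{equation}
where $V$ is an external potential. Our starting point is the work of Craig, Elamvazhuthi, Haberland, and Turanova \cite{CEHT} on the weighted porous medium equation. They regularize an energy by composing it with a mollifier. Because mollification commutes with the heat flow, the entropy then controls one more derivative of the mollified solution than the energy does, and this suffices to remove the regularization. We apply this idea to energies of first order, and we apply it to the joint law of the particles.

\subsection{The fourth order equations}
Formally, \eqref{pde} is the Wasserstein gradient flow of
\[
\F(\rho)=\E(\rho)+\int V\rho,\qquad \E(\rho)=\frac1{2\alpha}\int|\nabla\rho^\alpha|^2 .
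\]
For $\alpha=1$, it is the thin film equation of Hele-Shaw flow \cite{BF,Ot}. For $\alpha=1/2$, $\E$ is a multiple of the Fisher information, and \eqref{pde} is the quantum drift-diffusion, or Derrida--Lebowitz--Speer--Spohn, equation \cite{AI,DLSS}. Global weak solutions in several dimensions were constructed for $\alpha=1/2$ by Gianazza, Savar\'e, and Toscani \cite{GST} and by J\"ungel and Matthes \cite{JM}, and for the whole family by Matthes, McCann, and Savar\'e \cite{MMS}. These solutions satisfy $\rho^\alpha\in L^2_tH^2_x$.

Uniqueness is more delicate. When $\alpha=1/2$, the equation for $\sqrt\rho$ is formally monotone in $L^2$, an observation that goes back to J\"ungel and Pinnau \cite{JP}. Fischer \cite{Fi} used it to prove uniqueness under the additional hypothesis $\rho^{1/4}\in L^2_tH^2_x$, which holds for the solutions of \cite{JM}. Matthes, Savar\'e, and Schlichting \cite{MSS} have recently developed this monotonicity into a theory of maximal monotone operators and contraction semigroups. The estimates of the Wasserstein theory do not supply Fischer's hypothesis, and neither do those available for our particles. We will show that it holds automatically.

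\subsection{Particle approximation of \eqref{pde}}
Let $\zeta_\ep$ be the Gaussian of covariance $\ep^2I$. Given positions $\bX=(X^1,\dots,X^N)$, set
\[
\mu^N=\frac1N\sum_{i=1}^N\delta_{X^i},\qquad g^N=\zeta_\ep*\mu^N,\qquad U(\bX)=\F(g^N).
\]
The \emph{blob method} is the gradient flow $\dot\bX=-N\nabla U(\bX)$, that is,
\begin{equation}\label{ode}
\dot X^i=-\nabla\zeta_\ep*\big(Q[g^N]+V\big)(X^i),\qquad i=1,\dots,N.
\end{equation}
The only regularization parameter is $\ep$.

For second order equations, methods of this type originate with Oelschl\"ager \cite{Oe} and Lions and Mas-Gallic \cite{LM}; see \cite{CCP,CEHT,CEW,CJT} for later developments. In \cite{CEHT}, the entropy estimate is proved for a nonlocal equation. Particles, whose empirical measure has infinite entropy, are then reached by a stability estimate that requires $N$ to be exponentially large in a power of $1/\ep$. Algebraic relations between $N$ and $\ep$ are usually obtained by comparison with a smooth solution, as in \cite{Oe} and, for compressible fluids, \cite{GSW}. For general data, no such solution of \eqref{pde} is available.

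For fourth order equations, there are convergent Eulerian schemes \cite{GR,BEJ}. Matthes and Osberger \cite{MO,OM} proved convergence of Lagrangian schemes for both endpoint equations in one dimension, using the ordering of the particles. The closest work in higher dimensions is that of Elbar and Fern\'andez-Jim\'enez \cite{EF}. They approximate an equation with thin film principal part by particles, passing through nonlocal equations and their Wasserstein stability. We know of no earlier convergence theorem for a particle method with $\alpha<1$ and $d\ge2$, nor of one for $\alpha=1$ and $d\geq 2$ with polynomially many particles and general data.

\subsection{Application to quantum ground states}
For $\alpha=1/2$, $\F(\rho)$ is the quadratic form of $-\Delta+V$ evaluated at $\sqrt\rho$. Hence $U(\bX(t))$ is a nonincreasing upper bound for the ground state energy. Hall, Deckert, and Wiseman \cite{HDW} proposed computing ground states by relaxing particles that interact through a discretized Fisher information; see \cite{HHWD} for higher dimensions and \cite{ML} for the stationary configurations of the harmonic oscillator. The mollified Fisher information itself appears in the Hamiltonian models of Foskett, Holm, and Tronci \cite{FHT}. Since $U$ is not convex, relaxation could in principle stop far from the ground state. We prove that, for \eqref{ode} on the torus, the probability of this tends to zero.

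\subsection{Assumptions}
We fix $\alpha\in[1/2,1]$ and $d\ge1$. The domain and potential satisfy
\begin{gather}
\Omega=\T^d=\R^d/\mathbb Z^d\quad\text{or}\quad\Omega=\R^d,\tag{D}\label{D}\\
V\in C^2(\Omega),\qquad \nabla^2V\in L^\infty(\Omega).\tag{V}\label{V}
\end{gather}
On the torus, $\zeta_\ep$ is periodized. Write $\Ent(\rho)=\int\rho\log\rho$ for the entropy. Let $M_2(\rho)=\int|x|^2d\rho$ on $\R^d$ and $M_2=0$ on $\T^d$. The initial positions are the only source of randomness:
\begin{equation}\tag{I}\label{I}
X^1(0),X^2(0),\dots\text{ are independent with density }\rho_0,\qquad \Ent(\rho_0)<\infty,\quad M_2(\rho_0)<\infty .
\end{equation}
Fix $\theta\in(0,1]$ with $\theta\ge2\alpha-1$. If $\Omega=\R^d$, we also require $\theta<2\alpha-d/(d+2)$. The blob size $\ep=\ep_N\in(0,1]$ satisfies
\begin{equation}\tag{S}\label{S}
\ep_N\to0,\qquad N\ep_N^{\,d+4/\theta}\ge1 .
\end{equation}
Thus $N\ge\ep^{-d-4}$ is enough on the torus for every $\alpha$, and on $\R^d$ for the thin film equation. For $\alpha=1/2$ on $\R^d$, any exponent greater than $3d+4$ is enough.

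\subsection{Main results}
We use the notion of solution from \cite{GST,MMS}. For $\phi\in C_c^\infty(\Omega)$ and $u=\rho^\alpha\in H^2(\Omega)$, put
\[
\mathcal N(\rho,\phi)=-\int\Delta u\Big(u\Delta\phi+\frac1\alpha\nabla u\cdot\nabla\phi\Big)-\int\rho\,\nabla V\cdot\nabla\phi .
\]

\begin{defn}[weak solution]\label{def:weak}
A narrowly continuous curve of probability measures $\rho(t)$, $t\in[0,T]$, is a \emph{weak solution} of \eqref{pde} if it has a density for a.e.\ $t$, $\rho^\alpha\in L^2(0,T;H^2(\Omega))$, and
\[
\int\phi\,d\rho(t)-\int\phi\,d\rho(0)=\int_0^t\mathcal N(\rho(t'),\phi)\,dt'\qquad\text{for all }\phi\in C_c^\infty(\Omega),\ t\in[0,T].
\]
\end{defn}

Our first theorem gives convergence for arbitrary data. Here $W_1$ is the 1-Wasserstein distance.

\begin{thm}[convergence of the particle method]\label{thm:main}
Assume \eqref{D}, \eqref{V}, \eqref{I}, and \eqref{S}, and fix $T>0$. The set $\mathscr W_T$ of weak solutions on $[0,T]$ with initial data $\rho_0$ is nonempty, and the solution of \eqref{ode} satisfies
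\[
\inf_{\rho\in\mathscr W_T}\Big(\sup_{t\le T}W_1(\mu^N(t),\rho(t))+\big\|(g^N)^\alpha-\rho^\alpha\big\|_{L^2(0,T;H^1)}\Big)\to0\quad\text{in probability as }N\to\infty.
\]
\end{thm}

For the quantum drift-diffusion equation, $\mathscr W_T$ has exactly one element.

\begin{thm}[uniqueness of weak solutions]\label{thm:unique}
Assume \eqref{D} and \eqref{V}, and let $\alpha=1/2$. Let $u^2$ and $v^2$, with $u,v\ge0$, be weak solutions. If both have densities at the times $0\le t_1<t_2\le T$, then
\begin{equation}\label{contraction}
\|u(t_2)-v(t_2)\|_{L^2}^2+\int_{t_1}^{t_2}\!\!\int_{\{uv>0\}}uv\Big(\frac{\Delta u}u-\frac{\Delta v}v\Big)^2\le\|u(t_1)-v(t_1)\|_{L^2}^2 .
\end{equation}
In particular, a weak solution is determined by its initial density.
\end{thm}

On the torus, the two theorems combine to give convergence for all time.

\begin{cor}[long time limit]\label{cor:long}
In the setting of Theorem \ref{thm:main}, let $\alpha=1/2$ and $\Omega=\T^d$. Let $\rho$ be the weak solution with initial data $\rho_0$. Let $E_0$ be the lowest eigenvalue of $-\Delta+V$, with normalized eigenfunction $v_*>0$. Then, in probability,
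\[
\sup_{t\ge0}W_1(\mu^N(t),\rho(t))\to0 .
\]
For every sequence $t_N\to\infty$, we also have $\F(g^N(t_N))\to E_0$ and $\|\sqrt{g^N(t_N)}-v_*\|_{L^2}\to0$ in probability.
\end{cor}

Our last result is quantitative and holds for every $\alpha$. Let $F^N(t)$ be the density of the law of $\bX(t)$.

\begin{thm}[rate of convergence]\label{thm:rate}
Let $\Omega=\T^d$ and $V\in C^\infty$. Suppose $\rho$ is a smooth, positive solution of \eqref{pde} on $[0,T]\times\T^d$, and assume \eqref{I} with $\rho_0=\rho(0)$. There are $C,\ep_0>0$ so that, for all $N$ and all $\ep\le\ep_0$,
\[
\sup_{t\le T}\frac1N\int F^N(t)\log\frac{F^N(t)}{\rho(t)^{\otimes N}}+\EE\int_0^T\big\|(g^N)^\alpha-\rho^\alpha\big\|_{H^2}^2\,dt\le C\Big(\ep^4+\frac1{N\ep^{d+4}}\Big).
\]
\end{thm}

The two terms on the right have the orders of the squared bias and the variance of the Gaussian kernel estimator of $\nabla^2\rho(t)$ built from $N$ exact samples.

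\subsection{Outline of approach and future directions}
Sections \ref{sec:prelim} and \ref{sec:flow} collect inequalities and basic facts about \eqref{ode}. In Section \ref{sec:H2}, we prove an $H^2$ bound on $(g^N)^\alpha$. This is the flow interchange argument of \cite{MMS,CEHT}, with the entropy of the solution replaced by that of $F^N$. The entropy of the joint law is a familiar tool for stochastic particles \cite{FHM,JW}. Banerjee, Balasubramanian, and Ghosal \cite{BBG} used it for a deterministic system, Stein variational gradient descent, where its derivative likewise splits into a dissipation and a self-interaction error. In Section \ref{sec:conv}, we deduce Theorem \ref{thm:main}.

Section \ref{sec:unique} proves Theorem \ref{thm:unique} and Corollary \ref{cor:long}. The approximation and monotonicity arguments there follow the strategy of \cite{Fi}. The new step is Proposition \ref{prop:gain}, which uses entropies whose homogeneity changes slowly from that of $\rho\log\rho$ to that of $\sqrt\rho$. Section \ref{sec:rate} proves Theorem \ref{thm:rate}.

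Several questions remain. For $\alpha>1/2$, we do not prove uniqueness, so Theorem \ref{thm:main} gives convergence to the set of weak solutions. We do not know whether the exponent in \eqref{S} is needed for convergence in $W_1$. Our argument also does not cover initial positions on a grid or time discretization.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, $\langle z\rangle=(1+|z|^2)^{1/2}$, and $\sigma=1/\alpha-1\in[0,1]$. Constants $c,C>0$ do not depend on $N$ or $\ep$ unless we say so. We often drop the superscript $N$. The symbol $\varphi_\eta$ denotes a smooth, even, nonnegative mollifier supported in the ball of radius $\eta$.

If $0\le u\in H^2$, then $\nabla u$ and $\nabla^2u$ vanish a.e.\ on $\{u=0\}$. Quotients with denominator $u$ are defined to be zero on that set. We put
\[
G[u]=|\nabla u|^2/u .
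\]
If $g$ is smooth and positive and $u=g^\alpha$, then
\begin{equation}\label{chain}
\alpha g^{\alpha-1}\nabla g=\nabla u,\qquad \alpha g^{\alpha-1}\nabla^2g=\nabla^2u+\sigma\,\frac{\nabla u\otimes\nabla u}u .
\end{equation}
Recall that $\|\Delta h\|=\|\nabla^2h\|$ for $h\in H^2$. Separating high and low frequencies and using the Hausdorff--Young inequality gives
\begin{equation}\label{interp}
\|h\|_{H^1}\le\delta\|\nabla^2h\|+C_\delta\|h\|_{L^q}\qquad\text{for }\delta>0,\ 1\le q\le2 .
\end{equation}
We mostly take $q=1/\alpha$, since $\|g^\alpha\|_{L^{1/\alpha}}=1$ for every probability density $g$.

\subsection{Gaussian mollifiers}
Write $\zeta^i=\zeta_\ep(\cdot-X^i)$, so that $g=N^{-1}\sum_i\zeta^i$.

\begin{lem}[derivatives of the mollifier]\label{lem:gauss}
For $k\ge1$, $0<\tau\le1/2$, and $\ep\le1$, we have $|\nabla^k\zeta_\ep|\le C_{k,\tau}\,\ep^{-k-\tau d}\zeta_\ep^{1-\tau}$. Consequently,
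\begin{equation}\label{Sigma}
\Sigma_k:=\frac1{N^2}\sum_{i=1}^N|\nabla^k\zeta^i|^2\le C_{k,\tau}\,\ep^{-2k}(N\ep^d)^{-2\tau}g^{2-2\tau}.
\end{equation}
\end{lem}

\begin{proof}
Let $z_n=(x+n)/\ep$, where $n\in\mathbb Z^d$ on the torus and $n=0$ on $\R^d$. Since $e^{-|z_n|^2/2}\le C\ep^d\zeta_\ep(x)$,
\[
|\nabla^k\zeta_\ep(x)|\le C\ep^{-k-d}\big(\ep^d\zeta_\ep(x)\big)^{1-\tau}\sum_n\langle z_n\rangle^ke^{-\tau|z_n|^2/2}.
\]
The sum is bounded because the points $z_n$ are at mutual distance at least one. For \eqref{Sigma}, use $\sum_i(\zeta^i/N)^{2-2\tau}\le g^{2-2\tau}$.
\end{proof}

\subsection{Second order inequalities}
We first recall an inequality of Lions and Villani \cite{LV}.

\begin{lem}[control of $G$]\label{lem:LV}
If $0\le u\in H^2(\Omega)$, then $\|G[u]\|\le(\sqrt d+2)\|\nabla^2u\|$.
\end{lem}

\begin{proof}
For $v=\varphi_\eta*u+\eta$ and $G=G[v]$, we have $\nabla\cdot(G\nabla v)=G\Delta v+2\nabla v\cdot\nabla^2v\nabla v/v-G^2$. Integrating and applying Cauchy--Schwarz gives the claim for $v$. Now let $\eta\to0$ and use Fatou's lemma.
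\end{proof}

The next lemma is used for both convergence and uniqueness. For $w=1$, it yields the entropy dissipation estimate of \cite{GST,JM}, and power weights are studied in \cite{JM}. We need to let the power vary.

\begin{lem}[coercivity with a slowly varying weight]\label{lem:coercive}
There are $\gamma,c,C>0$, depending only on $d$, with the following property. Let $w:(0,\infty)\to(0,\infty)$ be smooth, and suppose $s(r)=-rw'(r)/w(r)$ satisfies $0\le s\le1$ and $|rs'(r)|\le\gamma$. For every smooth $u>0$, with $G=G[u]$, there is a smooth vector field $J$ such that
\begin{gather*}
w(u)\,\Delta u\,\big(\Delta u+(1-s(u))G\big)+\nabla\cdot J\ge c\,w(u)\big(|\nabla^2u|^2+G^2\big),\\
|J|\le Cw(u)|\nabla u|\big(|\nabla^2u|+G\big).
\end{gather*}
\end{lem}

\begin{proof}
Set
\[
P=\frac{\nabla u\otimes\nabla u}u,\quad Z=\nabla^2u-P,\quad \ell=\operatorname{tr}Z,\quad m=2-s,\quad y=\ell+mG,\quad q=\tfrac12(\ell+y)y .
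\]
Then $\Delta u=\ell+G$ and $\Delta u+(1-s)G=y$. Using $|P|=\operatorname{tr}P=G$, we compute
\begin{align*}
\nabla\cdot\big(w\,(\nabla^2u\nabla u-\Delta u\nabla u)\big)&=w\big(|Z|^2-\ell^2+m\,Z:P-m\ell G\big),\\
\nabla\cdot(w\,G\nabla u)&=w\big(\ell G+2Z:P+mG^2\big).
\end{align*}
The first right-hand side minus $m/2$ times the second equals $w(|Z|^2-q)$. Define
\[
\lambda=\frac s{2-s}\in[0,1],\qquad\tau=\frac1{2d},\qquad k=(1-\lambda)(1-\tau)+\lambda\tau,
\]
and let $J=kw\,(\nabla^2u\nabla u-\Delta u\nabla u-\frac m2G\nabla u)$. This field has the stated size. Since $k$ and $m$ are smooth functions of $s\in[0,1]$,
\[
\nabla\cdot J\ge kw(|Z|^2-q)-C\gamma\,wG\big(|\nabla^2u|+G\big).
\]

Next, $y\Delta u=(1-\lambda)q+\lambda y^2$, so
\[
y\Delta u+k(|Z|^2-q)=(1-\lambda)\big[(1-\tau)|Z|^2+\tau q\big]+\lambda\big[\tau|Z|^2+y^2-\tau q\big].
\]
From $\ell^2\le d|Z|^2$ we obtain
\[
\tfrac14y^2-\tfrac d4|Z|^2\le q\le\tfrac12|Z|^2+\big(\tfrac12+\tfrac d8\big)y^2 .
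\]
Hence each bracket is at least $\frac\tau4(|Z|^2+y^2)$. Finally, $G=(y-\ell)/m$ with $m\ge1$, so $|\nabla^2u|^2+G^2\le C(|Z|^2+y^2)$. Choosing $\gamma$ small completes the proof.
\end{proof}

Taking $w=1$ and forming a convex combination with $(\Delta u)^2$, we get
\begin{equation}\label{coercive1}
\Delta u\,(\Delta u+\sigma G)+\sigma\nabla\cdot J\ge c(\Delta u)^2,\qquad |J|\le C|\nabla u|\big(|\nabla^2u|+G\big).
\end{equation}

\section{Gradient flow of the regularized energy}\label{sec:flow}

We now check that \eqref{ode} is well posed and estimate the second moment. Assumptions \eqref{D} and \eqref{V} are in force from here on. In Sections \ref{sec:flow}--\ref{sec:conv}, $u=g^\alpha$.

\begin{prop}[particle evolution]\label{prop:ode}
For fixed $N$ and $\ep$, the function $U$ is smooth with bounded Hessian, and $\|u\|_{H^2}$ is bounded uniformly in $\bX$. The system \eqref{ode} generates a global flow of diffeomorphisms, along which $U$ is nonincreasing. For $\phi\in C_c^\infty(\Omega)$, and for $\phi=|x|^2$ on $\R^d$,
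\begin{equation}\label{weakN}
\frac d{dt}\int\phi\,d\mu=\int(Q[g]+V)\,\nabla\cdot\zeta_\ep*(\mu\nabla\phi).
\end{equation}
\end{prop}

\begin{proof}
Constants in this proof may depend on $N$ and $\ep$. By Lemma \ref{lem:gauss}, $|\nabla^k\zeta^i|/g\le Cg^{-\tau}$ for arbitrarily small $\tau$. So, for $a>0$, any product of $g^a$ with finitely many such quotients is bounded by $Cg^{a/2}\le C\sum_i(\zeta^i)^{a/2}$. All derivatives of $u$ in $x$ and $\bX$ are sums of such products. This gives the bound on $\|u\|_{H^2}$ and shows that $\E(g)$ is a smooth function of $\bX$ with bounded derivatives. The same Gaussian decay justifies the integrations by parts involving $g$ below.

The remaining part of $U$ is $N^{-1}\sum_i\zeta_\ep*V(X^i)$, which is smooth with bounded Hessian. The first variation of $\F$ is $Q+V$, so $N\nabla_{X^i}U=\nabla\zeta_\ep*(Q[g]+V)(X^i)$. The statements about the flow follow. Identity \eqref{weakN} follows from \eqref{ode} and the evenness of $\zeta_\ep$.
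\end{proof}

By \eqref{chain} and \eqref{coercive1}, the derivative of $\E$ along the heat flow satisfies
\begin{equation}\label{heat}
\int Q[g]\Delta g=-\frac1\alpha\int\Delta u\,(\Delta u+\sigma G[u])\le-c\|\nabla^2u\|^2 .
\end{equation}

\begin{lem}[second moment]\label{lem:moment}
Let $\Omega=\R^d$. For every $\delta>0$, solutions of \eqref{ode} satisfy
\[
\frac d{dt}M_2(\mu)\le\delta\|\nabla^2u\|^2+C_\delta+CM_2(\mu).
\]
\end{lem}

\begin{proof}
Take $\phi=|x|^2$ in \eqref{weakN}. The potential contributes $-2\int x\cdot\zeta_\ep*\nabla V\,d\mu\le C(1+M_2(\mu))$. For a Gaussian, $\zeta_\ep*(x\mu)=xg+\ep^2\nabla g$. The term $\ep^2\nabla g$ makes a nonpositive contribution, by \eqref{heat}, and
\[
\int Q[g]\,\nabla\cdot(xg)=-\int\Delta u\Big(d\,u+\frac1\alpha x\cdot\nabla u\Big)=\Big(d+\frac{2-d}{2\alpha}\Big)\|\nabla u\|^2 .
\]
We conclude with \eqref{interp}.
\end{proof}

\section{An $H^2$ bound on the mollified particle solution}\label{sec:H2}

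The following estimate is the source of all compactness in this paper. Set
\[
\kappa=\ep^{-4}(N\ep^d)^{-\theta},
\]
so that the inequality in \eqref{S} reads $\kappa\le1$.

\begin{thm}[$H^2$ bound]\label{thm:H2}
Assume \eqref{I} and $\kappa\le1$. For every $T>0$, there is $C_T$, independent of $N$ and $\ep$, so that
\[
\EE\Big[\sup_{t\le T}M_2(\mu(t))+\int_0^T\|u(t)\|_{H^2}^2\,dt\Big]\le C_T .
\]
On the torus, one may take $C_T=C(\Ent(\rho_0)+T)$.
\end{thm}

\subsection{Proof sketch}
The entropy of $F^N$ changes at a rate determined by the divergence of the vector field in \eqref{ode}, which is $-N\Delta_\bX U$. Since $\Delta_\bX g=\Delta g$, the main part of $\Delta_\bX U$ is the derivative of the unregularized energy along the heat flow started from $g$. By \eqref{heat}, this controls $\|\nabla^2u\|^2$. The rest comes from the interaction of each blob with itself and is controlled by $\kappa$. Thus a large $H^2$ norm forces the flow to expand volume in $\Omega^N$, and the lower bound on the entropy limits the total expansion.

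\subsection{Preliminaries for the proof}

\begin{lem}[Laplacian of the energy]\label{lem:lap}
We have $\Delta_\bX U=\int(Q[g]+V)\Delta g+\mathcal R$, where
\begin{equation}\label{R}
|\mathcal R|\le C\int g^{2\alpha-2}\big(\Sigma_2+\Sigma_1|\nabla\log g|^2\big).
\end{equation}
If $\kappa\le1$, then $\Delta_\bX U\le-c\|\nabla^2u\|^2+C(1+M_2(\mu))$.
\end{lem}

\begin{proof}
The chain rule gives the identity, with $\mathcal R=N^{-2}\sum_{i=1}^N\sum_{j=1}^d\E''(g)[\partial_j\zeta^i,\partial_j\zeta^i]$. Since $\E(g)=\frac\alpha2\int g^{2\alpha-2}|\nabla g|^2$, the second variation obeys
\[
|\E''(g)[h,h]|\le C\int g^{2\alpha-2}\big(|\nabla h|^2+h^2|\nabla\log g|^2\big),
\]
which proves \eqref{R}.

Apply \eqref{Sigma} with $(k,\tau)=(2,\theta/2)$ and $(1,\theta/4)$ to get $\Sigma_2\le C\kappa g^{2-\theta}$ and $\Sigma_1\le C\kappa^{1/2}g^{2-\theta/2}$. Put $p=2\alpha-\theta\in[0,1]$. Since $g^\alpha|\nabla\log g|^2=\alpha^{-2}G[u]$,
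\[
|\mathcal R|\le C\kappa\int g^p+C\Big(\kappa\int g^p\Big)^{1/2}\|G[u]\| .
\]
If $\Omega=\T^d$ or $p=1$, then $\int g^p\le1$. Otherwise $d/(d+2)<p<1$, and H\"older's inequality gives
\[
\int g^p\le\Big(\int\langle x\rangle^2g\Big)^p\Big(\int\langle x\rangle^{-2p/(1-p)}\Big)^{1-p}\le C(1+M_2(\mu)).
\]
The last claim now follows from Lemma \ref{lem:LV}, Young's inequality, \eqref{heat}, and $\int V\Delta g\le\|\Delta V\|_{L^\infty}$.
\end{proof}

\subsection{Proof of the $H^2$ bound}

\begin{proof}[Proof of Theorem \ref{thm:H2}]
Liouville's formula gives, almost surely,
\[
\log F^N(t,\bX(t))=\sum_i\log\rho_0(X^i(0))+N\int_0^t\Delta_\bX U(\bX(t'))\,dt' .
\]
The right-hand side is integrable by \eqref{I} and Proposition \ref{prop:ode}. Therefore
\begin{equation}\label{liouville}
\frac1N\Ent(F^N(t))=\Ent(\rho_0)+\EE\int_0^t\Delta_\bX U\,dt' .
\end{equation}
The relative entropy of $F^N(t)$ with respect to the probability density $e^{-\pi|\bX|^2}$, or the uniform density on the torus, is nonnegative. Hence the left-hand side of \eqref{liouville} is at least $-\pi\EE M_2(\mu(t))$.

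Let $A=\EE\int_0^T\|\nabla^2u\|^2$, which is finite by Proposition \ref{prop:ode}, and let $B=\EE\sup_{t\le T}M_2(\mu(t))$. Lemma \ref{lem:lap} yields
\[
cA\le\Ent(\rho_0)+\pi B+CT(1+B).
\]
On the torus $B=0$. On $\R^d$, Lemma \ref{lem:moment} and Gronwall's inequality give $B\le e^{CT}(M_2(\rho_0)+\delta A+C_\delta T)$. Choosing $\delta$ small in terms of $T$ bounds both $A$ and $B$. Finally, $\|u\|_{H^2}^2\le C(1+\|\nabla^2u\|^2)$ by \eqref{interp}.
\end{proof}

\section{Convergence of the particle method as $N\to\infty$}\label{sec:conv}

\subsection{Exchange of mollifiers}
To compare \eqref{weakN} with Definition \ref{def:weak}, we move $\nabla\phi$ outside the convolution. The next lemma takes the place of the mollifier exchange lemma of \cite{CCP,CEHT}. Here the error carries a derivative and is measured with the singular weight $g^{\alpha-1}$.

\begin{lem}[weighted mollifier exchange]\label{lem:exchange}
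For $\phi\in C_c^\infty(\Omega)$, let $r_\phi=\nabla\cdot\zeta_\ep*(\mu\nabla\phi)-\nabla\cdot(g\nabla\phi)$. Then
\[
\|g^{\alpha-1}r_\phi\|\le C\ep^2\|\phi\|_{C^4}\|u\|_{H^2}.
\]
\end{lem}

\begin{proof}
On the torus, we lift $\mu$ and $\phi$ periodically and convolve with the Gaussian on $\R^d$. With $z=x-y$,
\[
r_\phi(x)=\int\Big(\big(\nabla\phi(x)-\nabla\phi(y)\big)\cdot\frac z{\ep^2}-\Delta\phi(x)\Big)\zeta_\ep(z)\,d\mu(y).
\]
Expand $\nabla\phi(y)$ about $x$ to second order, and use
\[
(\ep^{-2}z_iz_j-\delta_{ij})\zeta_\ep=\ep^2\partial_{ij}\zeta_\ep,\qquad
-\ep^{-2}z_iz_jz_k\zeta_\ep=\ep^4\partial_{ijk}\zeta_\ep+\ep^2(\delta_{ij}\partial_k+\delta_{ik}\partial_j+\delta_{jk}\partial_i)\zeta_\ep .
\]
Writing $m_k(x)=\int\langle z/\ep\rangle^k\zeta_\ep(z)\,d\mu(y)$, we obtain
\[
|r_\phi|\le C\ep^2\|\phi\|_{C^4}\big(|\nabla g|+|\nabla^2g|+m_4+\ep^2|\nabla^3g|\big).
\]
It remains to show that each of the four terms, multiplied by $g^{\alpha-1}$, has norm at most $C\|u\|_{H^2}$. For the first two, this follows from \eqref{chain} and Lemma \ref{lem:LV}.

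For the third, note that $\langle z/\ep\rangle^{4/\alpha}\zeta_\ep\le C\zeta_{\sqrt2\ep}=C\zeta_\ep*\zeta_\ep$. H\"older's inequality then gives $m_4\le Cg^{1-\alpha}(\zeta_\ep*g)^\alpha$. Since $2\alpha\ge1$,
\[
\|g^{\alpha-1}m_4\|\le C\|\zeta_\ep*g\|_{L^{2\alpha}}^\alpha\le C\|u\| .
\]

For the fourth, we have $|\nabla^kg|\le C\ep^{-k}m_k$, and $m_1m_3\le g\,m_4$ by H\"older's inequality. Integrating by parts once,
\begin{align*}
\|g^{\alpha-1}\nabla^3g\|^2&\le C\int g^{2\alpha-2}|\nabla^2g|\Big(|\nabla^4g|+\frac{|\nabla g||\nabla^3g|}g\Big)\\
&\le C\ep^{-4}\|g^{\alpha-1}\nabla^2g\|\,\|g^{\alpha-1}m_4\|\le C\ep^{-4}\|u\|_{H^2}^2.\qedhere
\end{align*}
\end{proof}

By \eqref{chain}, $\int Q[g]\nabla\cdot(g\nabla\phi)$ is the first term of $\mathcal N(g,\phi)$. The potential term in \eqref{weakN} equals $-\int\nabla\phi\cdot\zeta_\ep*\nabla V\,d\mu$. It differs from the second term of $\mathcal N(g,\phi)$ by at most $C_\phi\ep$, since $\nabla V$ is Lipschitz and $W_1(\mu,g)\le C\ep$. Lemma \ref{lem:exchange} therefore implies
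\begin{equation}\label{consistency}
\Big|\frac d{dt}\int\phi\,d\mu-\mathcal N(g,\phi)\Big|\le C_\phi\,\ep\,\big(1+\|u\|_{H^2}^2\big).
\end{equation}

\subsection{Convergence of the gradient flows}
The next proposition is deterministic. We obtain strong convergence from convergence in measure in time, following Rossi and Savar\'e \cite{RS}.

\begin{prop}[compactness]\label{prop:compact}
Let $\mu_n$ be the empirical measures of solutions of \eqref{ode} with blob sizes $\ep_n\to0$. Put $g_n=\zeta_{\ep_n}*\mu_n$ and $u_n=g_n^\alpha$. Suppose that $W_1(\mu_n(0),\rho_0)\to0$ and
\begin{equation}\label{Rbound}
\sup_{t\le T}M_2(\mu_n(t))+\int_0^T\|u_n\|_{H^2}^2\,dt\le R .
\end{equation}
Then there is $\rho\in\mathscr W_T$ so that, along a subsequence, $\sup_{t\le T}W_1(\mu_n(t),\rho(t))\to0$ and $u_n\to\rho^\alpha$ in $L^2(0,T;H^1)$.
\end{prop}

\begin{proof}
By \eqref{interp}, $|\mathcal N(g_n,\phi)|\le C_\phi(\delta\|u_n\|_{H^2}^2+C_\delta)$ for every $\delta>0$. Together with \eqref{consistency}, this gives
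\[
\Big|\int\phi\,d\mu_n(t_2)-\int\phi\,d\mu_n(t_1)\Big|\le C_\phi\big((\delta+\ep_n)R+C_\delta|t_2-t_1|\big).
\]
So the continuous functions $t\mapsto\int\phi\,d\mu_n(t)$ are equicontinuous. The set $\{M_2\le R\}$ is compact for $W_1$, and countably many $\phi\in C_c^\infty$ generate its topology. By Arzel\`a--Ascoli, a subsequence of $\mu_n$ converges uniformly in $W_1$ to a continuous curve $\rho$ with $\rho(0)=\rho_0$. The same holds for $g_n$.

For $\Lambda\ge R+d$, let $K_\Lambda$ be the set of probability densities $h$ with $M_2(h)\le\Lambda$ and $\|h^\alpha\|_{H^2}\le\Lambda$. Given a sequence $h_j\in K_\Lambda$, Rellich's theorem and the moment bound provide a subsequence along which $h_j^\alpha$ converges in $L^{1/\alpha}$, hence in $H^1$ by \eqref{interp}. Thus $K_\Lambda$ is compact for $W_1$, and $h\mapsto h^\alpha$ is uniformly continuous from $K_\Lambda$ to $H^1$.

Both $g_n(t)$ and $g_m(t)$ lie in $K_\Lambda$ outside a set of times of measure at most $2R/\Lambda^2$. We use uniform continuity off this set and \eqref{interp} on it, which gives
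\[
\limsup_{n,m\to\infty}\int_0^T\|u_n-u_m\|_{H^1}^2\,dt\le C\delta^2R+C_\delta R/\Lambda^2 .
\]
Letting $\Lambda\to\infty$ and then $\delta\to0$, we see that $u_n$ converges in $L^2(0,T;H^1)$. Its limit $u$ satisfies $\rho(t)=u(t)^{1/\alpha}$ for a.e.\ $t$, and $u_n\rightharpoonup u$ in $L^2(0,T;H^2)$. These convergences allow us to pass to the limit in the time integral of \eqref{consistency}, so $\rho\in\mathscr W_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y_N$ be the infimum in the statement, with $\inf\emptyset=+\infty$. Suppose that $\mathbb P(Y_N>\delta)\ge\delta$ for some $\delta>0$ and infinitely many $N$. By Theorem \ref{thm:H2} and Markov's inequality, there is $R$ so that \eqref{Rbound} fails with probability at most $\delta/3$ for each $N$. By the law of large numbers, there are $\eta_N\to0$ with $\mathbb P(W_1(\mu^N(0),\rho_0)>\eta_N)\le\delta/3$. For infinitely many $N$, we may therefore select an initial configuration for which \eqref{Rbound} holds, $W_1(\mu^N(0),\rho_0)\le\eta_N$, and $Y_N>\delta$. This contradicts Proposition \ref{prop:compact}.
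\end{proof}

\section{Uniqueness and long time behavior for quantum drift-diffusion}\label{sec:unique}

In this section, $\alpha=1/2$, $\rho=u^2$ is a weak solution, and $G=G[u]$. The times $t_1<t_2$ are always times at which $\rho$ has a density. Our goal is to divide the equation by $u$, although $u$ may vanish.

\subsection{A chain rule}

\begin{lem}[renormalization]\label{lem:renorm}
Let $\phi\in C_c^\infty(\Omega)$.
\begin{enumerate}
\item[(i)] Suppose $\beta\in C^\infty(0,\infty)$ satisfies $|\beta(r)|\le C(1+r^{-1/2})$ and $|r\beta'|+|r^2\beta''|\le C$. Let $B(\rho)=\int_0^\rho\beta(\sqrt r)\,dr$. Then
\begin{equation}\label{renorm}
\int\phi B(\rho)\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int_{\{u>0\}}\Big(\Gamma\Delta u+u^2\nabla V\cdot(\beta\nabla\phi+\phi\beta'\nabla u)\Big),
\end{equation}
where $\beta$ and its derivatives are evaluated at $u$, and
\[
\Gamma=\phi\big(u\beta'\Delta u+(u^2\beta''+2u\beta')G\big)+2(\beta+u\beta')\nabla u\cdot\nabla\phi+u\beta\Delta\phi .
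\]
\item[(ii)] Suppose $\phi\ge0$ and $w$ is a bounded weight as in Lemma \ref{lem:coercive}. With integrals over $\{u>0,\ t_1<t<t_2\}$,
\[
c\iint\phi w\big(|\nabla^2u|^2+G^2\big)\le\iint\phi w\,\Delta u\big(\Delta u+(1-s)G\big)+C\iint|\nabla\phi|\,w|\nabla u|\big(|\nabla^2u|+G\big),
\]
where $c$ and $C$ depend only on $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation reads $\partial_t\rho=-\Delta a+\nabla\cdot b$, with $a=u\Delta u$ and $b=2\Delta u\nabla u+\rho\nabla V$. Let $D=u^2+|\nabla^2u|^2+G^2$. By Lemma \ref{lem:LV}, $D\in L^1((0,T)\times\Omega)$, and $D=0$ a.e.\ on $\{u=0\}$. On bounded sets,
\begin{equation}\label{homog}
\rho\le D,\qquad|\nabla\rho|\le C\rho^{3/4}D^{1/4},\qquad|\nabla^2\rho|+|a|\le C\rho^{1/2}D^{1/2},\qquad|b|\le C\rho^{1/4}D^{3/4}.
\end{equation}
Define $\rho_\eta=\varphi_\eta*\rho+\eta$, $D_\eta=\varphi_\eta*D+\eta$, $a_\eta=\varphi_\eta*a$, $b_\eta=\varphi_\eta*b$, and $u_\eta=\sqrt{\rho_\eta}$. By H\"older's inequality, the mollified quantities also satisfy \eqref{homog}. In particular,
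\begin{equation}\label{homog2}
|\nabla u_\eta|\le C\rho_\eta^{1/4}D_\eta^{1/4},\qquad|\nabla^2u_\eta|+G[u_\eta]\le CD_\eta^{1/2}.
\end{equation}
Along a subsequence, $\rho_\eta$, $\nabla\rho_\eta$, $\nabla^2\rho_\eta$, $a_\eta$, $b_\eta$, and $D_\eta$ converge a.e.\ and in $L^1((0,T)\times\operatorname{supp}\phi)$. Hence $u_\eta$ and its first two spatial derivatives converge a.e.\ on $\{u>0\}\cap((0,T)\times\operatorname{supp}\phi)$.

The function $\rho_\eta$ is positive, smooth in space, and absolutely continuous in time. With $\psi_\eta=\phi\beta(u_\eta)$,
\[
\int\phi B(\rho_\eta)\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int\big(a_\eta\Delta\psi_\eta+b_\eta\cdot\nabla\psi_\eta\big).
\]
The left-hand side converges because $B$ is continuous with at most linear growth. By \eqref{homog2}, $|\nabla^j\psi_\eta|\le C\rho_\eta^{-1/4}+C(D_\eta/\rho_\eta)^{j/4}$ for $j=1,2$. So the integrand on the right is bounded by $C(D_\eta+D_\eta^{3/4})$. This bound converges in $L^1((0,T)\times\operatorname{supp}\phi)$ and tends to zero a.e.\ on $\{u=0\}$. On $\{u>0\}$, the integrand converges a.e.\ to that of \eqref{renorm}. The generalized dominated convergence theorem gives (i).

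For (ii), apply Lemma \ref{lem:coercive} to $u_\eta$, multiply by $\phi$, and integrate by parts. All three integrands are bounded by a multiple of $D_\eta$, so we may pass to the limit in the same way.
\end{proof}

\subsection{Improved integrability near vacuum}

\begin{prop}[gain of a factor $1/u$]\label{prop:gain}
For every compact $K\subseteq\Omega$,
\begin{equation}\label{gain}
\int_0^T\!\!\int_K\frac{|\nabla^2u|^2+G^2}u<\infty .
\end{equation}
Moreover, for every $\phi\in C_c^\infty(\Omega)$,
\begin{equation}\label{sqrt}
2\int\phi u\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\Big(\phi\frac{(\Delta u)^2}u-\Delta u\Delta\phi+\nabla V\cdot(\phi\nabla u-u\nabla\phi)\Big).
\end{equation}
\end{prop}

\begin{proof}
With $\gamma$ from Lemma \ref{lem:coercive} and $\delta>0$, define
\[
w(r)=(\delta+r^\gamma)^{-1/\gamma},\qquad\beta(r)=\int_r^\infty\frac{w(y)}y\,dy .
\]
Then $s=r^\gamma/(\delta+r^\gamma)$ and $rs'=\gamma s(1-s)$, so $w$ is a bounded weight of the required type. Also,
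\[
r\beta'=-w,\qquad r^2\beta''+2r\beta'=-(1-s)w .
\]
Since $w$ is decreasing and $w(y)\le1/y$, we have $w(y)\le\sqrt{w(r)/y}$ for $y\ge r$. Hence
\begin{equation}\label{betabounds}
0\le w,\beta\le1/r,\qquad w+\beta\le3\sqrt{w/r},\qquad0\le B(\rho)\le2\sqrt\rho .
\end{equation}
In particular, $\beta$ is admissible in Lemma \ref{lem:renorm}.

Take $\phi=\chi^4$, where $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$, and $\chi=1$ on $K$. Then $|\nabla\phi|+|\Delta\phi|\le C\chi^2$. The first term of $\Gamma$ is $-\phi w(\Delta u+(1-s)G)$. By \eqref{betabounds}, its other terms, as well as $|\nabla\phi|w|\nabla u|$, are bounded by $C\chi^2w^{1/2}(G+u)^{1/2}$. The potential term in \eqref{renorm} is bounded by $C(u+|\nabla u|)$, and the left-hand side by $C$. None of these constants depends on $\delta$, $t_1$, or $t_2$. Combining the two parts of Lemma \ref{lem:renorm}, we find
\[
c\iint\chi^4w\big(|\nabla^2u|^2+G^2\big)\le C+C\iint\chi^2w^{1/2}\big(|\nabla^2u|+G\big)(G+u)^{1/2}.
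\]
The left-hand side is finite because $w$ is bounded, and $G+u$ is integrable on $(0,T)\times\operatorname{supp}\chi$. By Young's inequality, the left-hand side is bounded independently of $\delta,t_1,t_2$. Since $w(u)\uparrow1/u$ as $\delta\downarrow0$, monotone convergence gives \eqref{gain}.

Now apply \eqref{renorm} with $\beta(r)=1/(r+\delta)$, which satisfies $|\beta|+|r\beta'|+|r^2\beta''|\le4/r$. As $\delta\to0$, we have $B(\rho)\uparrow2u$ and $\Gamma\to\Delta\phi-\phi\Delta u/u$ on $\{u>0\}$. The integrand is dominated on $\operatorname{supp}\phi$ by
\[
C\Big(\frac{|\nabla^2u|^2+G^2}u+G+|\Delta u|+|\nabla u|+u\Big),
\]
which is integrable by \eqref{gain}. Passing to the limit gives \eqref{sqrt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Fix $0\le\chi\in C_c^\infty(\Omega)$. By \eqref{sqrt}, $\varphi_\eta*u$ and $\varphi_\eta*v$ agree with absolutely continuous functions of time whenever the solutions have densities. By the product rule, the increment of $2\int\chi(\varphi_\eta*u)(\varphi_\eta*v)$ is the sum of two terms. The first is the right-hand side of \eqref{sqrt} with $\phi=\varphi_\eta*(\chi\,\varphi_\eta*v)$, and the second is the same expression with $u$ and $v$ exchanged.

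These test functions are nonnegative and converge to $\chi v$ and $\chi u$ in $L^2(0,T;H^2)$. We apply Fatou's lemma to the terms containing $(\Delta u)^2/u$ and $(\Delta v)^2/v$, and pass to the limit in the others:
\begin{align*}
2\int\chi uv\,\Big|_{t_1}^{t_2}\ge{}&\int_{t_1}^{t_2}\!\!\int\chi\Big(v\frac{(\Delta u)^2}u+u\frac{(\Delta v)^2}v-2\Delta u\Delta v\Big)\\
&-\int_{t_1}^{t_2}\!\!\int\Big(\Delta\chi\,(v\Delta u+u\Delta v)+2\nabla\chi\cdot(\Delta u\nabla v+\Delta v\nabla u+uv\nabla V)\Big).
\end{align*}
The first bracket equals $uv(\Delta u/u-\Delta v/v)^2$ on $\{uv>0\}$ and vanishes a.e.\ elsewhere.

On the torus, take $\chi=1$. On $\R^d$, take $\chi=\chi_1(\cdot/R)$, where $\chi_1$ equals one near the origin, and let $R\to\infty$. The second line tends to zero by dominated convergence, since $|\nabla\chi||\nabla V|$ is bounded uniformly in $R$. As $\|u-v\|^2=2-2\int uv$, we obtain \eqref{contraction}. Two solutions with the same initial density therefore agree for a.e.\ $t$, and for all $t$ by continuity.
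\end{proof}

\subsection{Long time behavior}

\begin{proof}[Proof of Corollary \ref{cor:long}]
Theorems \ref{thm:main} and \ref{thm:unique} provide a unique weak solution $\rho=u^2$ on $[0,\infty)$. By Theorem \ref{thm:H2}, lower semicontinuity, and Fatou's lemma, $\int_0^T\|u\|_{H^2}^2\le C(1+T)$ for all $T$. Hence $\|u(t)\|_{H^2}$ is bounded on a set of times of infinite measure.

Let $H=-\Delta+V-E_0$. Its kernel is spanned by $v_*$, and it has a spectral gap. Integration by parts shows that $v_*^2$ is a stationary weak solution. By Cauchy--Schwarz and \eqref{contraction},
\[
\int_0^\infty\Big(\int v_*|Hu|\Big)^2dt\le\int_0^\infty\!\!\int\frac{v_*}u(Hu)^2\le2 .
\]
Thus, outside any given null set, there are times $t_n$ such that $u(t_n)$ is bounded in $H^2$ and $Hu(t_n)\to0$ in $L^1$. Every limit point of $u(t_n)$ in $H^1$ is a nonnegative unit vector in the kernel of $H$, so it equals $v_*$. It follows that the essential infimum of $t\mapsto\F(\rho(t))$ is $E_0$.

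Given $\delta>0$, choose $T$ and a set $J\subseteq[0,T]$ of positive measure on which $\F(\rho)\le E_0+\delta$. The energy of the particle solution is nonincreasing. By Theorem \ref{thm:main}, with probability tending to one,
\[
E_0\le\F(g^N(t))\le\frac1{|J|}\int_J\F(g^N(t'))\,dt'\le E_0+2\delta\qquad\text{for all }t\ge T.
\]
For a probability density $h$, the spectral gap gives $\|\sqrt h-v_*\|^2\le C(\F(h)-E_0)$. So $\|\sqrt{g^N(t)}-v_*\|^2\le C\delta$ for $t\ge T$ on this event. The same bound holds for $u$ on $J$, hence for a.e.\ $t\ge T$ by \eqref{contraction}. Therefore $\sup_{t\ge T}W_1(\mu^N(t),\rho(t))\le C(\sqrt\delta+\ep)$ on the same event. Theorem \ref{thm:main} covers $[0,T]$, and $\delta$ is arbitrary.
\end{proof}

\section{Rate of convergence for smooth solutions}\label{sec:rate}

When the solution is smooth and positive, we may replace the entropy in Section \ref{sec:H2} by the relative entropy, as in \cite{JW}. Constants in this section may depend on $\rho$ and $T$.

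\begin{proof}[Proof of Theorem \ref{thm:rate}]
Take $\theta=1$, so $\kappa=(N\ep^{d+4})^{-1}$. Set
\[
\phi=\log\rho,\quad v=\rho^\alpha,\quad f=g^\alpha/v,\quad q=Q[\rho]+V,\quad\mathcal L=\Delta+\nabla\phi\cdot\nabla .
\]
Then $\partial_t\phi=\mathcal Lq$, and $\int\rho\,\mathcal L\psi=0$ for every smooth $\psi$. The normalized relative entropy is $\mathcal H=N^{-1}\Ent(F^N)-\EE\int\phi\,d\mu\ge0$, and $\mathcal H(0)=0$. Define
\[
\Xi=\Delta g-\nabla\cdot\zeta_\ep*(\mu\nabla\phi)=\nabla\cdot\big(\rho\nabla(g/\rho)\big)-r_\phi ,
\]
and note that $\int q\,\Xi=\int\mathcal L(\zeta_\ep*q)\,d\mu$. By \eqref{liouville}, Lemma \ref{lem:lap}, and \eqref{weakN},
\begin{equation}\label{Hprime}
\mathcal H'=\EE\Big[\mathcal R+\int\big(Q[g]-Q[\rho]\big)\Xi+\int\mathcal L(\zeta_\ep*q-q)\,d(\mu-\rho)\Big].
\end{equation}
The third term in the bracket is at most $C\ep^2\|\mu-\rho\|_{H^{-d}}$.

For the first term, \eqref{Sigma} gives $\Sigma_1+\Sigma_2\le C\kappa g$ and $\Sigma_1\le C\kappa^{1/2}g^{3/2}$. We also have $|\nabla\log g|^2\le C(1+|\nabla\log f|^2)$ and $\int g^{2\alpha-1}\le1$. By \eqref{R} and Lemma \ref{lem:LV},
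\[
|\mathcal R|\le C\kappa+C\kappa^{1/2}\int g^{\alpha-1/2}G[f]\le C\kappa+C\kappa^{1/2}\|\nabla^2f\| .
\]

For the second term, we use $g=\rho f^{1+\sigma}$ to write
\begin{align*}
g^{1-\alpha}\big(Q[g]-Q[\rho]\big)&=-v\Delta f-e_1,& e_1&=2\nabla v\cdot\nabla f+(f-f^\sigma)\Delta v,\\
g^{\alpha-1}\Xi&=\frac v\alpha\big(\Delta f+\sigma G[f]\big)+e_2,& e_2&=\frac v\alpha\nabla\phi\cdot\nabla f-g^{\alpha-1}r_\phi .
\end{align*}
Since $|f-f^\sigma|\le|f-1|$, Lemma \ref{lem:exchange} gives
\[
\|e_1\|+\|e_2\|\le C\|f-1\|_{H^1}+C\ep^2\big(1+\|f-1\|_{H^2}\big).
\]
Multiplying \eqref{coercive1} for $f$ by $v^2$ and integrating, we get
\[
\int v^2\Delta f\big(\Delta f+\sigma G[f]\big)\ge c\|\nabla^2f\|^2-C\|\nabla f\|\|\nabla^2f\| .
\]
We insert these estimates in \eqref{Hprime} and apply Young's inequality. For small $\ep$, the result is
\begin{equation}\label{Hprime2}
\mathcal H'+c\,\EE\|f-1\|_{H^2}^2\le C\,\EE\big[\|f-1\|_{H^1}^2+\|\mu-\rho\|_{H^{-d}}^2\big]+C(\ep^4+\kappa).
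\end{equation}

Next we absorb the $H^1$ norm. We have $\|f^\sigma\|\le C$, because $2\sigma\le1+\sigma$ and $\int\rho f^{1+\sigma}=1$. Thus $g-\rho=\rho(f^{1+\sigma}-1)$ satisfies $\|g-\rho\|_{W^{1,1}}\le C\|f-1\|_{H^1}$. Comparing $g-\rho$ with its mollification, we obtain, for every $\eta>0$,
\[
\|f-1\|_{L^1}\le C\|g-\rho\|_{L^1}\le\eta\|f-1\|_{H^1}+C_\eta\|g-\rho\|_{H^{-d}} .
\]
Moreover, $\|g-\rho\|_{H^{-d}}\le\|\mu-\rho\|_{H^{-d}}+C\ep^2$. Together with \eqref{interp} for the $L^1$ norm, this shows that, for every $\delta>0$,
\[
\|f-1\|_{H^1}\le\delta\|\nabla^2f\|+C_\delta\big(\|\mu-\rho\|_{H^{-d}}+\ep^2\big).
\]

Finally, let $e$ be a sine or cosine mode and $Y=\int e\,d(\mu-\rho)$. Under $\rho^{\otimes N}$, Hoeffding's inequality bounds the mean of $\exp(NY^2/4)$ by $3$. The variational formula for relative entropy then gives $\EE Y^2\le4\mathcal H+4N^{-1}\log3$. Summing over modes, $\EE\|\mu-\rho\|_{H^{-d}}^2\le C(\mathcal H+\kappa)$. Hence \eqref{Hprime2} becomes
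\[
\mathcal H'+c\,\EE\|f-1\|_{H^2}^2\le C(\mathcal H+\ep^4+\kappa).
\]
Gronwall's inequality and the identity $g^\alpha-\rho^\alpha=v(f-1)$ complete the proof.
\end{proof}

\end{document}
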